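# Entrance laws for annihilating Brownian motions by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammer, Ortgiese and Völlering extended annihilating Brownian motions to a continuous Feller process on a compact space, proved a moment duality for it, and classified the entrance laws. We give a short, self-contained proof of their full theorem. The probability that the spins at $n$ points alternate, extended antisymmetrically to $\mathbb R^n$, evolves by the ordinary heat semigroup. This follows from the Karlin–McGregor reflection, and the theorem then follows by standard arguments.

## 1. The theorem

**The process.** Coalescing Brownian motions (cBMs) are standard Brownian motions that move independently until they meet and together afterwards. They keep their order, and any subfamily is again a system of cBMs. We allow repeated starting points, and particles at $\pm\infty$, which do not move.

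Let $\mathcal D$ be the set of locally finite subsets of $\mathbb R$. Start cBMs from the points of $\mathbf x\in\mathcal D$, and let $X_t$ be the set of points occupied by an odd number of them at time $t$. This is the system of *annihilating Brownian motions* started from $\mathbf x$, as constructed in [HOV, Appendix A.1]. It is Markov, because evenly occupied points do not affect later parities. Let $(P_t)$ be its semigroup. An *entrance law* is a family $(\mu_t)_{t>0}$ of probability measures on $\mathcal D$ with $\mu_sP_{t-s}=\mu_t$ for $0<s<t$.

**The state space.** Let $\mathcal M$ be the set of Borel functions $u:\mathbb R\to[0,1]$, modulo null sets, with the vague topology of the measures $u(x)\,dx$. This is the weak-$*$ topology of $L^\infty$, so $\mathcal M$ is compact and metrizable. So is the quotient $\mathcal V$, whose points are the classes $[u]=\{u,1-u\}$.

The *interface* of $v=[u]$ is
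$$\mathcal I(v)=\operatorname{supp}(u\,dx)\cap\operatorname{supp}((1-u)\,dx).$$
On an open interval that avoids $\mathcal I(v)$, connectedness shows that $u=0$ a.e. or $u=1$ a.e. Hence $\mathcal V^d=\{v:\mathcal I(v)\in\mathcal D\}$ consists of the classes of $\{0,1\}$-valued step functions with locally finitely many jumps, and $\mathcal I(v)$ is then the set of jumps. We always take such step functions to be right-continuous.

The map $\mathcal I:\mathcal V^d\to\mathcal D$ is a bijection. We use it to transfer the topology of $\mathcal V^d$ to $\mathcal D$, and to transfer $(P_t)$ to a semigroup $(T_t)$ on $\mathcal V^d$.

**The marks.** Given $u\in\mathcal M$, $t>0$ and $y\in\mathbb R^n$, let $Y=(Y^1,\dots,Y^n)$ be cBMs started from $y$. Conditionally on $Y$, give each distinct point $z$ among $Y^1_t,\dots,Y^n_t$ an independent Bernoulli$(u(z))$ mark. Let $\chi_j$ be the mark of $Y^j_t$.

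**Theorem** ([HOV, Theorem 2.1]).

**(a)** *The semigroup $(T_t)$ extends to a Feller semigroup $(\hat T_t)$ on $\mathcal V$, and $\hat T_t(v,\mathcal V^d)=1$ for all $v\in\mathcal V$ and $t>0$. The associated process $V_t=[U_t]$ has continuous paths. For $v=[u]$, $t>0$, $m\ge1$ and $y\in\mathbb R^{2m}$,*
$$\mathbb P_v\big(U_t(y_{2i-1})=U_t(y_{2i})\text{ for all }i\le m\big)=\mathbb P\big(\chi_{2i-1}=\chi_{2i}\text{ for all }i\le m\big).\tag{1}$$
*These identities, even for almost every $y$, characterize $\hat T_t(v,\cdot)$ among laws on $\mathcal V^d$, and hence characterize the process.*

**(b)** *The formula*
$$\mu_t=(\nu\hat T_t)\circ\mathcal I^{-1},\qquad t>0,$$
*is a bijection from probability measures $\nu$ on $\mathcal V$ to entrance laws. The entrance law corresponding to $\nu=\delta_{[u]}$ is characterized by*
$$\mathbb P_\mu\big(|X_t\cap[y_{2i-1},y_{2i}]|\text{ is even for all }i\le m\big)=\mathbb P\big(\chi_{2i-1}=\chi_{2i}\text{ for all }i\le m\big)\tag{2}$$
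*for all $t>0$, $m\ge1$ and $y_1<\dots<y_{2m}$.*

In [HOV], (1) is stated for almost every $y$. We prove it for every $y$.

## 2. Earlier proofs and what is new

The proof in [HOV] goes through the continuous-space voter model. It takes the existence, Feller property and path continuity of that model from [Ev, DEFKZ]. It takes from [HOV18] the facts that the interface becomes locally finite at once and then moves as annihilating Brownian motions; a second derivation, using the double Brownian web, is sketched. It reads the duality off the web construction, and notes that the voter model's moment duality could be used instead.

The simplest later approach we know is that of Tribe and Zaboronski [TZ26]. They identify the extreme entrance laws and show that every entrance law is a mixture of them. Their proof uses the Pfaffian duality formula and point-process description from [TZ11, GPTZ], a convergence lemma for Pfaffian point processes, the Feller property on point measures, and estimates on Fredholm Pfaffians. It also covers mixed coalescence and annihilation and gives correlation kernels, which we do not attempt. It does not treat the process on $\mathcal V$, its path continuity, or the marked duality (1).

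**What is new** here is the proof. We use test functions $F_\Phi$, indexed by $\Phi\in L^1(\mathbb R^n)$, $n\geq 1$, which span a dense subspace of $C(\mathcal V)$ and satisfy
$$T_tF_\Phi=F_{H_t\Phi},$$
where $H_t$ is the heat semigroup of $\mathbb R^n$. The usual spin moments solve a coupled hierarchy of boundary value problems. For our test functions the different values of $n$ decouple and there are no boundary terms. The Feller extension is then immediate, the case $n=2$ gives local finiteness, and a second reflection gives (1).

We use no voter model, Brownian web, Pfaffian, lattice approximation or previously known duality. Besides the definition of the process and textbook facts about Brownian motion and analysis, we use one general result: a Feller semigroup on a compact metric space has a càdlàg Markov realization for every initial law [EK, Theorem 4.2.7].

**Credit for the ingredients.** Lemma 1 is the argument of Karlin and McGregor [KM]. Warren [Wa] expanded the distribution function of cBMs in integrated Karlin–McGregor determinants, and the proof of Proposition 2 is in that spirit. Śniady [Śn] develops other determinant formulas for annihilation. The fact that alternating marks exclude coalescence is used in [HOV] to compute thinned densities. Duality for step initial data is classical; see [Ar], [DEFKZ, §9] and [EZ]. The counting in Step 2 below is standard. The approximation in (A) and the compactness argument in Step 5 appear in [HOV] and [TZ26].

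## 3. Three elementary facts

**(A) $\mathcal V^d$ is dense in $\mathcal V$.** On each interval $[i/k,(i+1)/k)$, replace $u$ by the indicator of an initial subinterval with the same integral. These step functions converge vaguely to $u$ as $k\to\infty$, because test functions are uniformly continuous and compactly supported.

**(B) For a bounded open interval $J$, the count $N_J(v)=|\mathcal I(v)\cap J|\in[0,\infty]$ is lower semicontinuous on $\mathcal V$.** Indeed, $N_J([u])\le k$ means that on $J$ the function $u$ is a $\{0,1\}$-valued step function with at most $k$ jumps. Such functions form a compact subset of $L^1(J)$, as one sees by passing to a subsequence along which the leftmost value and the jump positions converge. So the condition is vaguely closed. In particular, $\mathcal V^d=\bigcap_{k}\{N_{(-k,k)}<\infty\}$ is Borel.

**(C) The process with semigroup $(T_t)$ has continuous paths.** Fix $v\in\mathcal V^d$. List $\mathcal I(v)$ in increasing order as $(x_i)_{i\in\mathbb Z}$, padding the list with $-\infty$ on the left and $+\infty$ on the right where necessary. Thus $x_i\to\pm\infty$ as $i\to\pm\infty$. Let $Z^i$ be cBMs started from the $x_i$, and put
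$$G_i(t)=\{y\in\mathbb R: Z^i_t\le y<Z^{i+1}_t\},\qquad u_t=\sum_{i\text{ odd}}\mathbf 1_{G_i(t)}.$$

For each $R$, the variable $\inf_{t\le R}Z^i_t$ is nondecreasing in $i$ and tends to $+\infty$ in probability as $i\to\infty$. It therefore does so almost surely, and the symmetric statement holds as $i\to-\infty$. So, almost surely, the gaps $G_i(t)$ partition $\mathbb R$ for every $t$, and only finitely many of them meet any bounded region of space-time.

Consequently $t\mapsto u_t$ is continuous in $L^1_{\rm loc}$. The jumps of $u_t$ are exactly the points occupied by an odd number of the $Z^i_t$. Hence $[u_t]=\mathcal I^{-1}(X_t)$ is a continuous realization of $(T_t)$ started from $v$.

The same local finiteness shows that $X$ is the almost sure limit of its finite truncations, so it agrees with the process constructed in [TZ11].

## 4. Alternation functions

A finite sequence of zeros and ones *alternates* if neighbouring terms differ. A sequence of length one alternates.

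For $v=[u]\in\mathcal V$, $n\ge1$ and $y_1<\dots<y_n$, let
$$A_v(y)=u(y_1)\,(1-u(y_2))\,u(y_3)\cdots\;+\;(1-u(y_1))\,u(y_2)\,(1-u(y_3))\cdots,$$
where each product has $n$ factors. This is the probability that independent Bernoulli$(u(y_j))$ variables alternate. For $v\in\mathcal V^d$, it is the indicator that $u(y_1),\dots,u(y_n)$ alternates.

Extend $A_v$ **antisymmetrically** to $\mathbb R^n$, with value zero when two coordinates agree. Then $|A_v|\le1$. Changing $u$ on a null set changes $A_v$ only on a null set.

Write $p_t$ for the $N(0,t)$ density, and $H_t$ for convolution with $p_t^{\otimes n}$ on $\mathbb R^n$.

**Lemma 1 (reflection).** *Let $Y$ be $n$ cBMs, and let $B$ be $n$ independent Brownian motions with the same starting points. If $g$ is bounded, Borel and antisymmetric, then $\mathbb E\,g(Y_t)=\mathbb E\,g(B_t)$.*

*Proof.* Couple $Y$ and $B$ to agree up to the first time $\tau\ge 0$ at which two coordinates are equal. On $\{\tau\le t\}$ we have $g(Y_t)=0$.

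After time $\tau$, exchange the two coordinates of $B$ that met, choosing the lexicographically first pair if there are several. By the strong Markov property, this preserves the law of $B$. It also preserves $\tau$, and it changes the sign of $g(B_t)$ on $\{\tau\le t\}$. Hence $\mathbb E[g(B_t);\tau\le t]=0$. ∎

**Proposition 2 (heat identity).** *For $v\in\mathcal V^d$, $t>0$ and $y\in\mathbb R^n$, the process in (C) satisfies*
$$\mathbb E\,A_{[u_t]}(y)=H_tA_v(y).\tag{3}$$

*Proof.* For all $t\ge0$,
$$A_{[u_t]}(y)=\sum_{\substack{i_1<\dots<i_n\\ \text{of alternating parity}}}\det\big[\mathbf 1\{y_j\in G_{i_k}(t)\}\big]_{j,k=1}^n,\tag{4}$$
and at most one term is nonzero. To see this, note that both sides are antisymmetric in $y$, so we may assume $y_1<\dots<y_n$. The gaps are ordered, so only the identity permutation can contribute to a determinant. The determinant is thus the indicator that $y_j\in G_{i_j}(t)$ for every $j$. The values $u_t(y_j)$ alternate exactly when this happens for indices of alternating parity. This proves (4).

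The absolute values of the terms in (4) sum to at most one. By Fubini, it suffices to show that the expectation of each term is $H_t$ applied to the same term at time zero. Since
$$\mathbf 1\{y_j\in G_i(t)\}=\mathbf 1\{Z^i_t\le y_j\}-\mathbf 1\{Z^{i+1}_t\le y_j\},$$
multilinearity reduces this to the same claim for the determinants
$$D_t(y)=\det\big[\mathbf 1\{Z^{l_k}_t\le y_j\}\big]_{j,k=1}^n,\qquad l_1,\dots,l_n\in\mathbb Z.$$

Now $D_t(y)$ is an antisymmetric function of $(Z_t^{l_1},\dots,Z_t^{l_n})$. By Lemma 1, we may compute its expectation as if these particles were independent. With $\beta\sim N(0,t)$, we get
$$\mathbb E\,D_t(y)=\det\big[\mathbb P(x_{l_k}+\beta\le y_j)\big]=\det\big[\mathbb P(x_{l_k}\le y_j+\beta)\big]=H_tD_0(y).$$
The first equality uses independence of the columns, and the second uses the symmetry of $\beta$. The third holds because $H_t$ averages each row independently. ∎

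For $n\ge1$ and $\Phi\in L^1(\mathbb R^n)$, define
$$F_\Phi(v)=\int_{\mathbb R^n}\Phi(y)A_v(y)\,dy,\qquad\text{so that}\qquad\|F_\Phi\|_\infty\le\|\Phi\|_1.$$
Call a function $g$ on $\{0,1\}^n$ *flip-invariant* if $g(\xi)=g(1-\xi)$. With $\sigma=2u-1$, call a function on $\mathcal V$ an *even monomial* if it has the form
$$[u]\longmapsto\prod_{j=1}^{2m}\int\phi_j\,\sigma\,dx,\qquad m\ge0,\quad\phi_j\in C_c(\mathbb R).$$
The even monomials span a dense subspace of $C(\mathcal V)$: apply Stone–Weierstrass on $\mathcal M$, and average over $\sigma\mapsto-\sigma$.

**Lemma 3 (alternation functions span).**

(i) *Every flip-invariant function on $\{0,1\}^n$ is a linear combination of the indicators $\mathbf 1\{(\xi_j)_{j\in S}\text{ alternates}\}$, where $\emptyset\ne S\subseteq\{1,\dots,n\}$.*

(ii) *The functions $F_\Phi$ are continuous and span a dense subspace of $C(\mathcal V)$.*

*Proof.* (i) For $S=\{j_1<j_2<\cdots\}$, put
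$$a_S(\xi)=\xi_{j_1}(1-\xi_{j_2})\,\xi_{j_3}\cdots,\qquad a_\emptyset=1.$$
Then $a_S$ is $\pm\prod_{j\in S}\xi_j$ plus terms of lower degree. By triangularity, the $a_S$ form a basis of the functions on $\{0,1\}^n$.

Expand a flip-invariant function in this basis and average over the flip. For $S\ne\emptyset$, the sum $a_S(\xi)+a_S(1-\xi)$ is the indicator in the statement. The constant term is supplied by any $S$ with one element.

(ii) If $\Phi$ is the indicator of a product of pairwise disjoint bounded intervals, then $F_\Phi([u])$ is a polynomial in the integrals of $u$ over those intervals, so it is continuous. Such $\Phi$ span a dense subspace of $L^1(\mathbb R^n)$. Hence every $F_\Phi$ is continuous.

For density, it suffices to obtain the even monomials. Constants arise from $n=1$, where $A_v=1$. For $m\ge1$, apply (i) to $\prod_{j\le2m}(2\xi_j-1)$, and take expectations with independent $\xi_j\sim$ Bernoulli$(u(y_j))$. This gives constants $c_S$, independent of $u$ and $y$, such that
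$$\prod_{j=1}^{2m}\sigma(y_j)=\sum_{S\ne\emptyset}c_S\,A_v\big((y_j)_{j\in S}\big),\qquad y_1<\dots<y_{2m}.$$
Multiply by $\sum_\pi\prod_j\phi_{\pi(j)}(y_j)$, where $\pi$ runs over permutations, and integrate over $y_1<\dots<y_{2m}$. The left side becomes the even monomial. Each term on the right becomes some $F_\Phi(v)$ once the variables outside $S$ are integrated out. ∎

## 5. Proof of the theorem

**Step 1: the Feller extension.** Integrate (3) against $\Phi$. Since the heat kernel is symmetric, this gives $T_tF_\Phi=F_{H_t\Phi}$ on $\mathcal V^d$. The right side is continuous on all of $\mathcal V$.

The operator $T_t$ contracts the supremum norm. So, by (A) and Lemma 3(ii), for every $f\in C(\mathcal V)$ the function $T_tf$ has a unique continuous extension $\hat T_tf$ to $\mathcal V$. The operator $\hat T_t$ is linear and positive, and it fixes $1$. By the Riesz theorem it is given by a Markov kernel, which agrees with $T_t(v,\cdot)$ for $v\in\mathcal V^d$. Moreover,
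$$\hat T_tF_\Phi=F_{H_t\Phi}\quad\text{on }\mathcal V.\tag{5}$$

It follows that $\hat T_s\hat T_tF_\Phi=\hat T_{s+t}F_\Phi$, and that
$$\|\hat T_tF_\Phi-F_\Phi\|_\infty\le\|H_t\Phi-\Phi\|_1\to0\qquad(t\downarrow0).$$
Both properties extend to $C(\mathcal V)$ by density. Thus $(\hat T_t)$ is a Feller semigroup. Let $V$ be its càdlàg realization.

**Step 2: the interface is locally finite.** Take $n=2$ and $v\in\mathcal V^d$. The function $H_tA_v$ is antisymmetric, so it vanishes on the diagonal. Since $|A_v|\le1$, its partial derivatives are bounded by $\|p_t'\|_1=\sqrt{2/(\pi t)}\le t^{-1/2}$. By (3),
$$\mathbb P\big(u_t(a)\ne u_t(b)\big)=H_tA_v(a,b)\le\frac{b-a}{\sqrt t},\qquad a<b.$$

Cut a bounded open interval $J$ into $k$ equal pieces. Almost surely, for all large $k$, at least $N_J([u_t])$ of the pieces have different values of $u_t$ at their two ends. Fatou's lemma gives
$$\int N_J(w)\,\hat T_t(v,dw)\le\frac{|J|}{\sqrt t}.\tag{6}$$

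For general $v\in\mathcal V$, choose $v_k\in\mathcal V^d$ converging to $v$. By Step 1, $\hat T_t(v_k,\cdot)\to\hat T_t(v,\cdot)$ weakly. By (B) and the portmanteau theorem, (6) holds for $v$ too.

Taking $J=(-k,k)$ for all $k$ shows that $\hat T_t(v,\mathcal V^d)=1$. Shrinking $J$ to a point shows that
$$\mathbb P_v\big(z\in\mathcal I(V_t)\big)=0\qquad\text{for all }z\in\mathbb R,\ t>0.\tag{7}$$

**Step 3: continuous paths.** If $v\in\mathcal V^d$, the càdlàg process $V$ has the same finite-dimensional distributions as the continuous process in (C). It is therefore almost surely continuous.

For general $v$, Step 2 and the Markov property at time $1/k$ show that $V$ is almost surely continuous on $[1/k,\infty)$ for every $k$. It is also right-continuous at $0$.

**Step 4: the duality.** Fix $v=[u]$ and $t>0$. By (5) and Fubini, $\mathbb E_vA_{V_t}(y)=H_tA_v(y)$ for almost every $y$. Both sides are continuous on $\{y_1<\dots<y_n\}$. For the left side this follows from bounded convergence, since by (7) the function $U_t$ is almost surely constant near each $y_j$. So the equality holds for every increasing $y$.

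Now start cBMs $Y$ from such a $y$. If any two have met by time $t$, then two neighbours have met. In that case the marks cannot alternate, and $A_v(Y_t)=0$. Otherwise $Y_t^1<\dots<Y_t^n$, and the marks are conditionally independent. In both cases, the conditional probability that the marks alternate is $A_v(Y_t)$. Lemma 1 gives
$$\mathbb P\big((\chi_j)_{j\le n}\text{ alternates}\big)=\mathbb E\,A_v(Y_t)=H_tA_v(y)=\mathbb P_v\big((U_t(y_j))_{j\le n}\text{ alternates}\big).$$

The same identity holds for every nonempty subfamily of the $y_j$. By Lemma 3(i),
$$\mathbb E_v\,g\big(U_t(y_1),\dots,U_t(y_n)\big)=\mathbb E\,g(\chi_1,\dots,\chi_n)\tag{8}$$
for every flip-invariant $g$. Reordering or repeating the $y_j$ only replaces $g$ by another flip-invariant function, so (8) holds for every $y\in\mathbb R^n$. Identity (1) is a special case.

For the characterization, let $[U]$ be any random element of $\mathcal V^d$. Then
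$$\prod_{j=1}^{2m}\big(2U(y_j)-1\big)=\prod_{i=1}^m\Big(2\cdot\mathbf 1\{U(y_{2i-1})=U(y_{2i})\}-1\Big).$$
Expanding the right side shows that the probabilities in (1), for all $m$ and almost all increasing $y$, determine the expectation of the left side for almost all increasing $y$. By symmetry, they determine it for almost all $y$. They therefore determine the expectations of all even monomials, and hence the law of $[U]$. This proves (a).

**Step 5: entrance laws.** Identify $\mathcal D$ with $\mathcal V^d$ through $\mathcal I$, so that $P_t=T_t$.

Let $\nu$ be a probability measure on $\mathcal V$. By Step 2, $\nu\hat T_s$ is carried by $\mathcal V^d$ for $s>0$. Hence $(\nu\hat T_s)T_{t-s}=\nu\hat T_t$, and $(\nu\hat T_t)_{t>0}$ is an entrance law. It determines $\nu$, because $\nu\hat T_t\to\nu$ weakly as $t\downarrow0$.

Conversely, let $(\mu_t)$ be an entrance law. Since $\mathcal V$ is compact, there are $s_k\downarrow0$ such that $\mu_{s_k}$ converges weakly to a probability measure $\nu$ on $\mathcal V$. For $f\in C(\mathcal V)$ and $t>0$, we have $\hat T_{t-s_k}f\to\hat T_tf$ uniformly. Thus
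$$\mu_t(f)=\mu_{s_k}(\hat T_{t-s_k}f)\longrightarrow\nu(\hat T_tf),$$
so $\mu_t=\nu\hat T_t$. This proves the bijection.

Finally, let $\nu=\delta_v$. By (7), almost surely no $y_j$ belongs to $X_t=\mathcal I(V_t)$. Then $|X_t\cap[y_{2i-1},y_{2i}]|$ is even exactly when $U_t(y_{2i-1})=U_t(y_{2i})$. So (2) follows from (1).

Under any law on $\mathcal D$, Fubini shows that Lebesgue-almost every point is almost surely unoccupied. A law satisfying (2) therefore satisfies (1) for almost all increasing $y$. By Step 4, it equals $\hat T_t(v,\cdot)$. This proves (b). ∎
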